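\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Nonradial bifurcation]{A short proof of a nonradial bifurcation theorem of Amadori and Gladiali}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Amadori and Gladiali showed that global continua of nonradial positive solutions of
\[
-\Delta u=|x|^{\al}F(u)\quad\hbox{in }\R^N
\]
branch off the radial solutions at the even integer values of $\al$. We give a short proof of their theorem. Compactness comes from one explicit supersolution, and the jump of the degree from the monotonicity of one Rayleigh quotient.

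{\bf Keywords:} H\'enon type equations, global bifurcation, symmetry breaking.

{\bf AMS Subject Classifications:} 35B32, 35J61.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
-\Delta u=|x|^{\al}F(u),\quad u>0 & \hbox{ in }\R^N,\\
u(x)\to0 & \hbox{ as }|x|\to\infty,
\end{array}\right.
\end{equation}
with $N\ge3$, $\al>0$ and
\begin{equation}\label{F}
F\in C^1[0,\infty),\qquad F(0)=0,\qquad F'(0)=-m<0 .
\end{equation}
The growth of $F$ at infinity is not restricted.

The weight $|x|^\al$ is known to break radial symmetry. For the H\'enon problem in a ball this goes back to \cite{SSW}, and bifurcation results can be found in \cite{AG14,FN,KW}. For the critical H\'enon equation in $\R^N$, bifurcation at even $\al$ was discovered in \cite{GGN}; see \cite{Le} for recent progress. Amadori and Gladiali \cite{AG} established the same phenomenon for the class \eqref{F}. Our purpose is to simplify their proof, which is the only one we know of.

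The radial solutions of \eqref{pde} are the functions
\begin{equation}\label{cov}
u_\al(x)=V_\al(t),\qquad t=\frac{2}{2+\al}\,|x|^{\frac{2+\al}{2}},
\end{equation}
where $V_\al$ is a positive solution of
\begin{equation}\label{ode}
-V''-\frac kt\,V'=F(V)\quad (t>0),\qquad V'(0)=0,\quad V(\infty)=0,
\end{equation}
and $k=\frac{2N-2+\al}{2+\al}$. On the space $E$ of all $w\in C^1(0,\infty)$ with $\int_0^\infty t^k(w'^2+w^2)\,dt<\infty$, consider the form
\[
Q(w)=\int_0^\infty t^k\big(w'^2-F'(V_\al)w^2\big)\,dt .
\]
The solution $V_\al$ has \emph{Morse index one} if the largest dimension of a subspace of $E$ on which $Q$ is negative definite is one. It is \emph{nondegenerate} if $w=0$ is the only solution in $E$ of $-w''-\frac kt w'=F'(V_\al)w$.

The degree of $u_\al$ will be read from the eigenvalue problem
\begin{equation}\label{eig}
\La\,\big(-\Delta w+m|x|^\al w\big)=|x|^\al\big(F'(u_\al)+m\big)w,\qquad w\in H_\al .
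\end{equation}
Here $H_\al=\{w\in D^{1,2}(\R^N):|x|^{\al/2}w\in L^2\}$ is a Hilbert space for
\[
\langle v,w\rangle=\int_{\R^N}\big(\nabla v\cdot\nabla w+m|x|^\al vw\big)\,dx ,
\]
and $C_c^\infty(\R^N)$ is dense in it. Given a subgroup $G$ of $O(N)$, let $d_j$ be the dimension of the space of $G$-invariant spherical harmonics of degree $j$.

\begin{proposition}\label{count}
Assume \eqref{F}, and let $V_\al$ be nondegenerate with Morse index one. In the class of $G$-invariant functions, \eqref{eig} has exactly
\[
\gamma(\al)=\sum_{0\le j<1+\al/2}d_j
\]
eigenvalues $\La>1$, counted with multiplicity. The number $\La=1$ is an eigenvalue if and only if $j=1+\al/2$ is an integer and $d_j\ne0$.
\end{proposition}

Following \cite{AG}, we look for solutions in the Banach space
\[
X=\{v\in D^{1,2}(\R^N):\|v\|_*<\infty\},\qquad \|v\|_*=\|e^{|x|}v\|_\infty ,
\]
with norm $\max\{\|\nabla v\|_2,\|v\|_*\}$. We write $X_G$ for its subspace of $G$-invariant functions. A family $V_\al$, indexed by an open interval $I\subset(0,\infty)$, is a \emph{curve} if $\al\mapsto u_\al\in X$ is continuous. Let $\Sigma_G$ be the closure in $I\times X$ of
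\[
\{(\al,v)\in I\times X_G:\ v\hbox{ solves \eqref{pde}},\ v\ne u_\al\}.
\]
The following is \cite[Theorem 1.4]{AG}, with the Rabinowitz alternative written out.

\begin{theorem}\label{main}
Assume \eqref{F}, and let $V_\al$, $\al\in I$, be a curve of positive nondegenerate solutions of \eqref{ode} with Morse index one. Let $\al_i=2i\in I$ with $i\in\mathbb N$, and put $P_i=(\al_i,u_{\al_i})$. Suppose that either
\begin{enumerate}[(i)]
\item $G=O(N-1)$, or
\item $i$ is odd and $G=G_h=O(h)\times O(N-h)$, with $1\le h\le[N/2]$.
\end{enumerate}
Then $P_i\in\Sigma_G$, and the connected component $\cC_G$ of $P_i$ in $\Sigma_G$ has at least one of the following properties:
\begin{enumerate}[(a)]
\item it is unbounded in $I\times X$;
\item it comes arbitrarily close to $\partial I\times X$;
\item it contains $P_j$ for some integer $j\neq i$.
\end{enumerate}
Every $(\al,v)\in\cC_G$ is a classical solution of \eqref{pde} with $\sup e^{|x|}v(x)<\infty$. In a neighborhood of $P_i$, all of them except $P_i$ are nonradial. The $[N/2]$ continua in case (ii) are distinct, and two of them can share only radial solutions.
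\end{theorem}

The setting of a curve is that of \cite{AG}, although continuity is not repeated in the statement there. In the Appendix we show that it can be dropped: the hypothesis at the single value $\al_i$ already yields a global continuum of nonradial solutions.

From \cite{AG} we keep the space $X$, the fixed point operator, and the observation that $V_\al'$ solves a linearized equation. The use of the groups $G_h$ comes from \cite{SW}. Two parts of the argument are replaced.

\emph{The change of degree.} In \cite{AG} the Morse index of $u_\al$ is computed through an eigenvalue problem with the singular weight $|x|^{-2}$. That problem is not compact, so one has to prove that its negative eigenvalues are attained and that they count the Morse index \cite[Lemmas 5.1, 5.2]{AG}. The Morse index is then converted into a count for \eqref{eig}. We treat the compact problem \eqref{eig} directly. In each angular mode only the top eigenvalue can reach $1$, and it decreases with the mode. This comparison of modes is modeled on the usual analysis of Schr\"odinger ground states \cite{W}, put in Birman--Schwinger form.

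\emph{Compactness.} In \cite{AG} this rests on an exhaustion by balls and on the asymptotics of a radial solution represented by modified Bessel functions \cite[Lemmas 4.1, 5.5]{AG}. We use only the supersolution $\min\{1,e^{s(R-|x|)}\}$. The resulting estimate is locally uniform in $\al$, so it also gives the joint compactness in $(\al,v)$ that degree theory requires.

Apart from textbook facts, the proof relies only on the abstract theorem of Rabinowitz. Section \ref{s:app} recalls the model example. Proposition \ref{count} is proved in Section \ref{s:rad} and Theorem \ref{main} in Section \ref{s:bif}.

\section{An application}\label{s:app}

Let $F(u)=u^p-u$ with $p>1$, and let $I$ be the half-line $\al>\max\{0,\frac{(N-2)p-N-2}{2}\}$. For $\al\in I$, problem \eqref{ode} has exactly one positive solution, which is nondegenerate and has Morse index one; see \cite{K} and \cite[Section 2]{AG}, where further examples are given. By uniqueness, $u_\al$ coincides with its local continuation by the implicit function theorem, so these solutions form a curve. For the same reason, every solution off the curve is nonradial. Theorem \ref{main} thus gives a global branch of nonradial solutions at each even $\al\in I$, and $[N/2]$ of them if $\al\equiv2\pmod 4$, however large $p$ is. Nothing below depends on this section.

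\section{Radial solutions}\label{s:rad}

From now on we set
\[
f(s)=F(s)+ms\quad(s\ge0),\qquad f(s)=0\quad(s<0).
\]
Then $f\in C^1(\R)$ and $f(0)=f'(0)=0$.

Fix $\al$ and write $a=\al/2$, $r=|x|$, $u=u_\al$ and $z(r)=V_\al'(t)$. Under \eqref{cov}, the equation in \eqref{ode} becomes
\begin{equation}\label{sys}
u'=r^az,\qquad z'+\frac{N-1+a}{r}\,z=-r^aF(u).
\end{equation}
Together with $z(0)=0$, this is equivalent to
\begin{equation}\label{int}
r^{N-1+a}z=r^{N-1}u'=-\int_0^rs^{N-1+\al}F(u(s))\,ds,
\end{equation}
which is the radial form of the equation in \eqref{pde}.

Outside a large ball we have $\Delta u\ge u$ by \eqref{F}, whereas $\Delta e^{-r}\le e^{-r}$. Hence $u\le Ce^{-r}$ by the maximum principle. Now \eqref{int} gives $z=O(r^{1+a})$ at zero and $z=O(r^{1-N-a})$ at infinity. Since $N\ge3$, it follows from \eqref{sys} that
\[
u\in X,\qquad z\in H_\al .
\]
Put $\mu_s=s(s+N-2)$ for real $s\ge0$. Applying $\frac{d}{dr}-\frac ar$ to the second equation in \eqref{sys}, we get
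\begin{equation}\label{z}
-z''-\frac{N-1}{r}\,z'+\frac{\mu_{1+a}}{r^2}\,z=r^\al F'(u)\,z .
\end{equation}
This holds weakly across the origin, because $z/r$ and $z'$ are bounded there.

\begin{proof}[Proof of Proposition \ref{count}]
For $\mu\ge0$ and radial $\psi\in H_\al$, let
\begin{align*}
A_\mu(\psi)&=\int_0^\infty\Big(\psi'^2+\frac{\mu}{r^2}\psi^2+mr^\al\psi^2\Big)r^{N-1}dr,\\
B(\psi)&=\int_0^\infty f'(u)\,\psi^2\,r^{N-1+\al}\,dr .
\end{align*}
By Hardy's inequality, each $A_\mu$ is the square of an equivalent norm. The form $B$ is compact by Rellich's theorem, since $f'(u)$ is bounded and vanishes at infinity. Expansion in spherical harmonics splits the $G$-invariant problem \eqref{eig} into the radial problems
\begin{equation}\label{mode}
B(\psi,\cdot)=\La\,A_\mu(\psi,\cdot),
\end{equation}
where $\mu=\mu_j$ occurs $d_j$ times, $j=0,1,\dots$ Eigenfunctions with $\La\ne0$ solve a linear ODE, so they are of class $C^2$ for $r>0$.

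The substitution \eqref{cov} maps the radial functions of $H_\al$ that are $C^1$ for $r>0$ into $E$, and turns $A_0-B$ into a positive multiple of $Q$. The hypothesis on $V_\al$ therefore gives the following, which is all we use:
\begin{itemize}
\item[$(*)$] $A_0-B$ is not negative definite on any plane of such functions, and $1$ is not an eigenvalue of \eqref{mode} for $\mu=0$.
\end{itemize}

We claim that for every $\mu\ge0$ problem \eqref{mode} has at most one eigenvalue $\La\ge1$, counted with multiplicity. Otherwise two $A_\mu$-orthogonal eigenfunctions span a plane on which $A_\mu\le B$. The nonzero elements of this plane satisfy $A_0<B$: for $\mu>0$ because $A_0<A_\mu$, and for $\mu=0$ because both eigenvalues exceed $1$. This contradicts $(*)$.

By \eqref{z}, the function $z\not\equiv0$ solves \eqref{mode} with $\mu=\mu_{1+a}$ and $\La=1$. In particular $B(z)>0$. Thus for each $\mu$ the top eigenvalue
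\[
\La_1(\mu)=\max_{\psi\ne0}\frac{B(\psi)}{A_\mu(\psi)}
\]
is positive and attained, and consequently it is strictly decreasing in $\mu$. The claim forces $\La_1(\mu_{1+a})=1$. So $\La_1(\mu_j)$ is greater than, equal to, or less than $1$ according as $j$ is less than, equal to, or greater than $1+a$. By the claim again, all other eigenvalues are less than $1$.
\end{proof}

\section{Proof of the bifurcation theorem}\label{s:bif}

If $|x|^{\al/2}g\in L^2$, the Riesz representation theorem gives a unique weak solution $\zeta=K_\al g\in H_\al$ of
\[
-\Delta\zeta+m|x|^\al\zeta=|x|^\al g .
\]
Note that $X$ embeds continuously in every $H_\al$. The solutions of \eqref{pde} in $X$ are therefore fixed points of
\[
T(\al,v)=K_\al f(v).
\]
By uniqueness, $K_\al$ and $T$ commute with the action of $O(N)$.

\begin{lemma}\label{barrier}
Let $J\subset(0,\infty)$ be compact. There is a constant $C$ such that, for $\al\in J$ and $s\in\{1,2\}$,
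\[
|g|\le e^{-s|x|}\quad\Longrightarrow\quad|K_\al g|\le Ce^{-s|x|}.
\]
\end{lemma}

\begin{proof}
Choose $R$ with $mR^\al\ge8$ for all $\al\in J$, and let $\phi=\min\{1,e^{s(R-|x|)}\}$. The corner at $|x|=R$ contributes a negative measure to $\Delta\phi$, so in the weak sense
\[
\Delta\phi\le4\phi\,\mathbf 1_{\{|x|>R\}}\le\tfrac m2|x|^\al\phi .
\]
Hence $-\Delta\phi+m|x|^\al\phi\ge\frac m2|x|^\al\phi\ge\frac m2|x|^\al|g|$. Testing with $(\pm K_\al g-\frac2m\phi)^+\in H_\al$ gives $|K_\al g|\le\frac2m\phi$.
\end{proof}

Since $\|\nabla K_\al g\|_2^2\le\int|x|^\al g\,K_\al g$, it follows that $\|K_\al g\|_X\le C'\|g\|_*$.

\begin{lemma}\label{compact}
The map $T:(0,\infty)\times X\to X$ is continuous, and it is compact on bounded subsets of $J\times X$ for every compact $J\subset(0,\infty)$. Its derivative $T_v(\al,v)w=K_\al(f'(v)w)$ is a compact operator, continuous in norm with respect to $(\al,v)$.
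\end{lemma}

\begin{proof}
Let $\al_n\to\al>0$, and let $g_n\to g$ weakly$^*$ in $L^\infty$. Suppose that $|g_n|\le\omega(x)e^{-|x|}$, where $\omega$ is bounded and vanishes at infinity. We show that
\begin{equation}\label{conv}
\zeta_n:=K_{\al_n}g_n\to K_\al g\quad\hbox{in }X .
\end{equation}
Split $g_n$ into its parts outside and inside a large ball, and apply Lemma \ref{barrier} with $s=1$ and $s=2$ respectively. For every $\varepsilon>0$ this gives
\[
e^{|x|}|\zeta_n|\le\varepsilon+C_\varepsilon e^{-|x|}\quad\hbox{for all }n .
\]
By the equation, $\Delta\zeta_n$ is then bounded in $L^1\cap L^\infty$, so the $\zeta_n$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging for $\|\cdot\|_*$. The latter converges in $X$, because
\[
\|\nabla(\zeta_n-\zeta_l)\|_2^2\le\|\zeta_n-\zeta_l\|_\infty\,\|\Delta(\zeta_n-\zeta_l)\|_1 .
\]
Its limit solves the equation defining $K_\al g$, and \eqref{conv} follows.

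If $\|v_n\|_X,\|w_n\|_X\le M$, then both $f(v_n)$ and $f'(v_n)w_n$ obey the bound required of $g_n$, with $\omega(x)=M\max\{|f'(s)|:|s|\le Me^{-|x|}\}$. Bounded sequences in $L^\infty$ have weakly$^*$ convergent subsequences, so \eqref{conv} gives the continuity of $T$ and both compactness assertions.

The formula for $T_v$ holds because $f'$ is locally uniformly continuous. Finally, let $(\al_n,v_n)\to(\al,v)$ and $\|w_n\|_X\le1$. We may assume $w_n\to w$ weakly$^*$ in $L^\infty$. By \eqref{conv}, both $T_v(\al_n,v_n)w_n$ and $T_v(\al,v)w_n$ tend to $K_\al(f'(v)w)$. This proves continuity in norm.
\end{proof}

The next lemma transfers Proposition \ref{count} from $H_\al$ to $X$. It is an instance of Lax's result on symmetrizable operators \cite{Lax}.

\begin{lemma}\label{same}
Let $u_\al$ be a radial solution of \eqref{pde}. The nonzero eigenvalues of $L=T_v(\al,u_\al)$ on $X_G$, counted with algebraic multiplicity, are those of the $G$-invariant problem \eqref{eig}.
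\end{lemma}

\begin{proof}
The operator $L$ extends to a self-adjoint operator on the $G$-invariant subspace $H_G$ of $H_\al$, and \eqref{eig} reads $Lw=\La w$. Hence on $X_G$ it has only real eigenvalues and no Jordan chains. If $w\in H_G$ and $Lw=\La w$ with $\La\neq0$, then the functional $\langle w,\cdot\rangle$ on $X_G$ annihilates $(\La-L)X_G$. This functional determines $w$, since $X_G$ is dense in $H_G$. By the Fredholm alternative in $X_G$, the dimension of the eigenspace in $H_G$ is at most that of the eigenspace in $X_G$. So the two coincide.
\end{proof}

We use the theorem of Rabinowitz \cite{R} in the following form; see \cite[Theorem II.3.3]{Ki}.

\begin{theorem}\label{rab}
Let $Z$ be a real Banach space. Let $S:\R\times Z\to Z$ be continuous and compact on bounded sets, with $S(\lambda,0)=0$ and with a continuous derivative $S_w$. Suppose that, for $\lambda\ne\lambda_0$ near $\lambda_0$, the number $1$ is not an eigenvalue of $S_w(\lambda,0)$, and that the total algebraic multiplicity of the eigenvalues in $(1,\infty)$ changes parity as $\lambda$ crosses $\lambda_0$. Then $(\lambda_0,0)$ lies in the closure of $\{(\lambda,w):S(\lambda,w)=w\ne0\}$. Its component in this closure is unbounded or contains a point $(\lambda_1,0)$ with $\lambda_1\ne\lambda_0$.
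\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: fixed points.}
Let $v=T(\al,v)$. Testing with the negative part of $v$ gives $v\ge0$, because $f=0$ on $(-\infty,0]$. By elliptic regularity and the strong maximum principle, either $v\equiv0$ or $v$ is a classical solution of \eqref{pde}. It has the stated decay since $v\in X$. As $T_v(\al,0)=0$, the implicit function theorem shows that nonzero fixed points cannot accumulate on $I\times\{0\}$. Thus $I\times\{0\}$ is open and closed in the set of fixed points, and no connected set of fixed points through $P_i$ meets it.

\emph{Step 2: $d_{i+1}=1$.}
The homogeneous polynomials of degree $j$ decompose, equivariantly under $O(N)$, into the harmonic ones and $|x|^2$ times those of degree $j-2$. Hence $d_j=n_j-n_{j-2}$, where $n_j$ is the dimension of the space of $G$-invariant homogeneous polynomials of degree $j$. The invariants of $O(N-1)$ are the polynomials in $x_1^2+\dots+x_{N-1}^2$ and $x_N$. Those of $G_h$ are the polynomials in $x_1^2+\dots+x_h^2$ and $x_{h+1}^2+\dots+x_N^2$. So $n_j=[j/2]+1$, for all $j$ in case (i) and for even $j$ in case (ii). In both cases $d_{i+1}=1$.

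\emph{Step 3: the alternative.}
Take a homeomorphism $\lambda\mapsto\al$ of $\R$ onto $I$, and set
\[
S(\lambda,w)=T(\al,u_\al+w)-u_\al,\qquad w\in X_G .
\]
By Proposition \ref{count} and Lemma \ref{same}, the operator $S_w(\lambda,0)$ has $\gamma(\al)$ eigenvalues in $(1,\infty)$, and it can have the eigenvalue $1$ only if $\al$ is an even integer. By Step 2, $\gamma$ jumps by one at $\al_i$. In view of Lemma \ref{compact}, Theorem \ref{rab} applies. Together with Step 1, it shows that $P_i\in\Sigma_G$, and that $\cC_G$ satisfies (a) or (b) or contains a point $(\al,u_\al)\ne P_i$. By the implicit function theorem, $(\al,u_\al)\in\Sigma_G$ is possible only for even $\al$. The last case is therefore (c).

\emph{Step 4: symmetry.}
For the full group $O(N)$ we have $d_j=0$ for $j\ge1$. So by Proposition \ref{count}, $\mathrm{Id}-T_v(\al,u_\al)$ is invertible on the radial functions of $X$, for every $\al\in I$. Hence all radial solutions near $P_i$ lie on the curve. By Step 3, $P_i$ is the only one of them in $\Sigma_G$.

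Finally, let $h<l$. The group $G_h$ moves any $x$ into the plane spanned by $e_1$ and $e_{h+1}$, and $G_l$ then moves it to $|x|e_1$. A function invariant under both groups is therefore radial. Each $\cC_{G_h}$ is connected and not reduced to $P_i$, so it contains nonradial solutions. These continua are thus distinct.
\end{proof}

\section{Appendix}

Here we remove the assumption that the $V_\al$ form a curve. The argument is that of \cite{R}, with all radial solutions regarded as trivial. It is not needed for Theorem \ref{main}.

\begin{proposition}
Assume \eqref{F}, and let $I\subset(0,\infty)$ be an open interval containing $\al_i=2i$. Let $V_{\al_i}$ be a positive nondegenerate solution of \eqref{ode} with Morse index one. For $G$ as in Theorem \ref{main}, let $\cN$ be the closure in $I\times X$ of the set of nonradial solutions of \eqref{pde} in $I\times X_G$. Then $P_i\in\cN$, and $P_i$ is isolated among the radial points of $\cN$. Its component in $\cN$ satisfies (a) or (b), or contains another radial solution of \eqref{pde}.
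\end{proposition}

Positivity, decay and distinctness of these continua follow from Steps 1 and 4 above.

\begin{proof}
By the implicit function theorem, the radial solutions near $P_i$ form a curve $\Gamma=\{(\al,\tilde u_\al):\al\in I'\}$, where $I'$ is a small open interval around $\al_i$. On radial functions, $T_v(P_i)$ has one simple eigenvalue greater than $1$, and the rest of its spectrum lies in $(-\infty,1)$. By Lemmas \ref{compact} and \ref{same} this persists along $\Gamma$, after shrinking $I'$. So $(*)$ holds for $\tilde u_\al$, and with it the conclusion of Proposition \ref{count}. For $\al\ne\al_i$, it follows that $\tilde u_\al$ is a nondegenerate fixed point in $X_G$, with Leray--Schauder index $(-1)^{\gamma(\al)}$. In particular $(\al,\tilde u_\al)\notin\cN$, which proves the isolation claim.

The set $\cS$ of all fixed points in $I\times X_G$ is locally compact by Lemma \ref{compact}. Suppose that the component of $P_i$ in $\cN\cup\{P_i\}$ has none of the three stated properties. Then it is compact. In a locally compact metric space, a compact component has arbitrarily small compact open neighborhoods. Hence there is a compact, relatively open set $D\subset\cN\cup\{P_i\}$ whose only radial point is $P_i$.

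The set $D\setminus\{P_i\}$ is open in $\cS$. By homotopy invariance, the total fixed point index of the slice $D_\al=\{v:(\al,v)\in D\}$ is constant on each side of $\al_i$. It is zero, because $D_\al$ is empty near the ends of $I$. The set $D\cup\Gamma$ is also open in $\cS$, and it is compact over compact subintervals of $I'$. So the total index of $D_\al\cup\{\tilde u_\al\}$ is constant on $I'$. By additivity, $(-1)^{\gamma(\al)}$ takes the same value on both sides of $\al_i$, which contradicts $d_{i+1}=1$.

The component therefore has one of the three properties. In particular it is larger than $\{P_i\}$, and so $P_i$ belongs to the closed set $\cN$.
\end{proof}

\end{document}
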